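\documentclass[aps,twocolumn,prc,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\etal}{\textit{et al.}}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title{Fisher zeros of the unitary Bose gas without virial truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeros of the canonical partition function at complex inverse temperature, the Fisher zeros, locate the transitions of a many-body system. For the trapped unitary Bose gas they have been computed with the interaction truncated at the second virial coefficient. They then indicate Bose-Einstein condensation somewhat below the ideal-gas temperature $T_c^0$. We determine their distribution for the full Hamiltonian, with a resonant zero-range pair interaction and a three-body hard core, in the limit of many atoms and a small core. We prove that the zeros gather on vertical lines, whose positions and densities are fixed by the energies $E_k$ of the $k$-atom Efimov clusters. The first line lies far above $T_c^0$, at $T_*\simeq\epsilon_*/[3\ln(\epsilon_*/T_c^0)]$ with $\epsilon_*=\sup_k|E_k|/(k-1)$. We derive scaling forms for the specific heat near $T_*$. We also locate the transition of the truncated model exactly, and prove that its dilute atomic condensate is absent from the full equilibrium state in this limit.
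\end{abstract}

\maketitle

\section{Introduction}

The canonical partition function $Z_N(\beta)$ of $N$ trapped particles is analytic for $\re\beta>0$ and has no zeros on the positive real axis. A phase transition shows itself through complex zeros that close in on this axis as the system grows~\cite{yang,fisher}. For ideal bosons in a harmonic trap these Fisher zeros were studied by M\"ulken \etal~\cite{mulken}. More recently Brange \etal~\cite{brange} extracted them from energy cumulants. In both studies the zeros signal Bose-Einstein condensation (BEC).

Van Dijk, Lobo, MacDonald and Bhaduri~\cite{vandijk} asked whether BEC survives an attractive interaction of unitary strength. They included the interaction in the second virial coefficient and computed the zeros for up to 100 atoms. The pattern suggested that BEC persists at a lower temperature. They noted two limitations: $N$ was small, and the higher virial coefficients, which contain the Efimov effect~\cite{efimov}, were omitted. In this paper we remove both.

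The third virial coefficient was calculated by Castin and Werner~\cite{castin}. Beyond that order, knowledge of the equilibrium gas is mainly numerical. Piatecki and Krauth~\cite{pk} simulated zero-range bosons with a three-body hard core of radius $R_0$. They found ordinary BEC for larger $R_0$ and a transition to an Efimov liquid for smaller $R_0$. They described the latter by a model of a virial gas coexisting with an incompressible liquid. Cluster energies for other three-body forces were computed by Yan and Blume~\cite{yan} and by Carlson \etal~\cite{carlson}. On the mathematical side, Ferretti and Teta~\cite{ferretti} constructed a zero-range $N$-boson Hamiltonian with a different regularization. Triay and Visconti~\cite{triay} studied stability for attractive potentials with three-body repulsion. We know of no earlier determination of the Fisher zeros of the untruncated unitary gas.

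We take the Hamiltonian of Ref.~\cite{pk}. We let $N$ grow and let $R_0$ become small compared with the thermal wavelength at the ideal condensation temperature $T_c^0$. There are four results.
\begin{enumerate}
\item With a vanishing error per particle, $\ln Z_N$ is given by a cluster recursion with positive coefficients.
\item The zeros gather on vertical lines, with positions and densities given by the cluster energies.
\item The first line marks a temperature $T_*\gg T_c^0$. Near it the free energy has an explicit scaling form, provided that a single cluster size is optimal.
\item No dilute orbital is macroscopically occupied near or below $T_c^0$.
\end{enumerate}
For comparison we also prove the surmise of Ref.~\cite{vandijk} for the truncated model, where $T_c\simeq0.817\,T_c^0$.

Several ideas come from earlier work. A cold dilute Coulomb gas is described by an ideal mixture of bound clusters, and this was shown by localizing the particles in cells~\cite{fefferman,cly,graf}. The piecewise linear free energy that we find has a known counterpart for classical particles~\cite{ckms,jkm}. Lines of zeros with density proportional to a latent heat are familiar at first-order transitions~\cite{biskup}. Compactness arguments for limiting zeros were used, for example, by Sokal~\cite{sokal}. The new difficulty here is the $1/r$ singularity of the wave function, which a one-body localization would cut through. We treat it with a localization that never separates a close pair.

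\section{Partition Function}
\label{sec:pf}

We put $\hbar=m=k_B=1$. The trap is $V(x)=\omega^2x^2/2$. Each pair obeys the Bethe-Peierls condition for infinite scattering length, $\partial_r(r\psi)\to0$ as $r=r_{ij}\to0$. The wave function vanishes unless every triple has
\begin{equation}
R_{ijk}^2\equiv\tfrac13\,(r_{ij}^2+r_{jk}^2+r_{ik}^2)>R_0^2 .
\end{equation}
We call the allowed open set $\Omega_N$ and choose the unit of length so that $R_0=\sqrt2$. Since $R_{ijk}^2$ is the minimum over $y$ of $|x_i-y|^2+|x_j-y|^2+|x_k-y|^2$, we have $r_{ij}^2/2\le R_{ijk}^2\le r_{ij}^2+r_{ik}^2$. Two facts follow.

(G1) In $\Omega_N$, no atom has two others within distance 1.

(G2) The core does not act on a triple in which two atoms are more than 2 apart.

We define the zero-range interaction by a weighted quadratic form, following Ref.~\cite{ahs}. Let $\kappa>0$ solve $\kappa\tanh\kappa=1$, let $v=4\kappa^2$, and put
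\begin{equation}
f(r)=\frac{\cosh 2\kappa r}{2r\cosh\kappa}\quad(r\le\tfrac12),
\end{equation}
with $f=1$ for $r>1/2$. Then $f\ge1$ and $f'$ is continuous. The function $f$ obeys the Bethe-Peierls condition, and $\nabla^2f=vf$ for $0<r<1/2$. Write $\psi=J\phi$ with $J=\prod_{i<j}f(r_{ij})$. By (G1) the pairs with $r_{ij}<1/2$ are disjoint, so their number $P$ is at most $N/2$. Integration by parts gives the energy
\begin{equation}
Q[\psi]=\int J^2\Big[\tfrac12|\nabla\phi|^2+\Big(\sum_iV(x_i)-vP\Big)|\phi|^2\Big].
\label{form}
\end{equation}
We take $\phi$ symmetric, Lipschitz and compactly supported in $\Omega_N$. The form is closable because $J^2\ge1$ and $J^2$ is locally integrable. Its closure defines the self-adjoint Hamiltonian $H_N$, and
\begin{equation}
H_N\ge-vN/2,\qquad Z_N(\beta)=\mathrm{Tr}\,e^{-\beta H_N}.
\label{stab}
\end{equation}
The trace is shown to be finite in Sec.~\ref{sec:calc}.

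Let $E_k\le0$ be the bottom of the $k$-atom spectrum for $\omega=0$. There is no bound dimer at unitarity, so $E_1=E_2=0$. For three atoms, Efimov's solution~\cite{efimov,yan} is
\begin{equation}
\psi=\frac{K_{is_0}(\kappa_3R)}{R^2}\sum_{i<j}
\frac{\sinh[s_0(\pi/2-\alpha_{ij})]}{\sin2\alpha_{ij}} .
\end{equation}
Here $R=R_{123}$, $\sin\alpha_{ij}=r_{ij}/(\sqrt2R)$, $s_0\simeq1.006$, and $\kappa_3R_0$ is the largest zero of $K_{is_0}$. The function $\psi/J$ is Lipschitz, vanishes on the core, and decays exponentially together with its gradient. It is therefore an admissible state of the relative motion, and $E_3\le-\kappa_3^2/2<0$.

Placing two clusters far apart gives $E_{k+l}\le E_k+E_l$. With (\ref{stab}), it follows that
\begin{equation}
\epsilon_\infty=\lim_{k\to\infty}\frac{|E_k|}{k}=\sup_k\frac{|E_k|}{k}
\end{equation}
exists and lies in $(0,v/2]$. We also define
\begin{equation}
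\epsilon_k=\frac{|E_k|}{k-1},\qquad
\epsilon_*=\max_{2\le k\le\infty}\epsilon_k>0 .
\label{eps}
\end{equation}
The maximum exists because $\epsilon_k\to\epsilon_\infty$. We call a size $k$ \emph{optimal} if $\epsilon_k=\epsilon_*$. Optimal sizes satisfy $3\le k\le\infty$.

The large parameter of the problem is
\begin{equation}
L=\ln\frac1{N\omega^3}.
\end{equation}
Since $T_c^0=\omega[N/\zeta(3)]^{1/3}=\zeta(3)^{-1/3}e^{-L/3}$, large $L$ means that $R_0$ is small compared with the thermal wavelength at $T_c^0$. We let $N$ and $L$ tend to infinity, at any relative rate unless a condition is stated.

To pass from real $\beta$ to the zeros we use potential theory. Let $h_n(s)$ be a sequence of partition functions in a rescaled variable $s$. They are defined on half-planes that exhaust a domain $D$, which is the right half-plane or the whole plane. Each is a sum of exponentials with positive coefficients, so $|h_n(s)|\le h_n(\re s)$. Suppose that, for some $\lambda_n>0$, $\lambda_n^{-1}\ln h_n$ converges to a finite function $F$ on the real axis in $D$. By convexity the convergence is locally uniform.

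The functions $u_n=\lambda_n^{-1}\ln|h_n|$ are subharmonic, are locally bounded above, and do not tend to $-\infty$. Every subsequence therefore has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u$, with $\limsup u_n\le u$ at every point (Theorem 4.1.9 of Ref.~\cite{hormander}). Thus $u\ge F$ on the real axis. The bound $u(s)\le F(\re s)$ holds almost everywhere, and hence everywhere by the submean inequality. So
\begin{equation}
u(s)\le F(\re s),\quad\text{with equality for real }s .
\label{sub}
\end{equation}
Along the subsequence, the counting measure of the zeros divided by $\lambda_n$ converges to $\nabla^2u/2\pi$. We shall use two consequences.

(Z1) If $F$ is not real analytic at a point, each disc about that point contains at least $c\lambda_n$ zeros for large $n$, with $c>0$ depending on the disc. Otherwise some limit $u$ would be harmonic in the disc, and (\ref{sub}) would make $F$ analytic.

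(Z2) If $F$ is affine on an open interval, then $u(s)=F(\re s)$ in the whole vertical strip over it. Indeed, $u-F(\re s)$ is subharmonic in the strip and attains its maximum at interior points.

\section{Trapped Bosons at Unitarity}

\subsection{Calculation of $Z_N(\beta)$}
\label{sec:calc}

Let $\ell\ge10$. We denote by $q_k(\beta)$ the exact partition function of $k$ interacting atoms in a cubic box of side $\ell-2$, with Dirichlet walls and no trap. Its ground-state energy is $E_k^\square\ge E_k$. Our aim is to express $Z_N$ through the $q_k$. The letter $C$ denotes constants independent of $N$, $L$, $\ell$ and $k$.

We begin with a rough bound. Divide space into cubic cells of side $1/8$, and consider a product $c_1\times\dots\times c_n$ of cells that meets $\Omega_n$. Link $i$ and $j$ if $c_i$ and $c_j$ are at distance at most $1/2$. Linked atoms have $r_{ij}<1$ throughout the product, so the links are disjoint by (G1). Only linked pairs contribute to $J$.

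Extend $\phi$ by zero into the core. Then drop both the core condition and continuity across cell faces. Replace $P$ by $n/2$, and $V$ by its minimum $V_c$ on each cell. By the min-max principle these steps can only increase the trace. On each product of cells, the operator is now a sum of independent Neumann operators. There is one for each unlinked atom and one for each linked pair, and only finitely many types occur up to translation.

The pair operator acts on a cube in $\mathbb R^6$ with weight $W=f^2$, and we must check that its heat trace is finite. The weight is comparable to $1+r^{-2}$, so its mean over any ball centred at $X'$ is at most $CW(X')$. For a cube $K$ of side $\delta$ and $X'\in K$, summing over dyadic shells gives
\[
\int_K W(X)\,|X-X'|^{-5}\,dX\le C\delta\,W(X').
\]
If $\phi_K$ is the mean of $\phi$ on $K$, Lemma 7.16 of Ref.~\cite{gt} states that
\[
|\phi(X)-\phi_K|\le C\int_K|\nabla\phi(X')|\,|X-X'|^{-5}\,dX' .
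\]
The Cauchy-Schwarz inequality now yields
\[
\int_KW|\phi-\phi_K|^2\le C\delta^2\int_KW|\nabla\phi|^2 .
\]
Subdividing into cubes of side $\delta$, we find at most $C\delta^{-6}$ eigenvalues below $1/(C\delta^2)$. The heat trace is therefore finite for every $\beta>0$.

A symmetric function is determined by its values on one product of cells from each permutation orbit. The orbits are labelled by the cell occupations $n_c\in\{0,1,2\}$. Each contributes at most $\prod_c(C_\beta e^{-\beta V_c})^{n_c}$, so $Z_n(\beta)$ is finite. We take $\beta=1$ and use $1+x+x^2\le e^{2x}$. For $\omega\le1$ and all $x>0$ this gives
\begin{equation}
\sum_{n\ge0}x^nZ_n(1)\le\exp(Cx\omega^{-3}).
\label{rough}
\end{equation}
The same bound holds for $q_k(1)$, with $\ell^3$ in place of $\omega^{-3}$. Choosing $x=\ell^{-3}$ gives $q_k(1)\le(C\ell^3)^k$. Hence, for $\beta\ge1$,
\begin{equation}
e^{-\beta E_k^\square}\le q_k(\beta)\le e^{\beta|E_k|}(C\ell^3)^k .
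\label{qk}
\end{equation}
Also $q_k=0$ for $k>C\ell^3$.

Next we decouple distant regions. Tile space with cubes of side $\ell$, and let $d(x)$ be the distance to the nearest tile face. The set $d>1$ consists of boxes of side $\ell-2$. By (G2), atoms in different boxes do not interact. Let $H^\square$ and $Z_n^\square$ refer to trapped atoms restricted to these boxes. Let $M$ be the number of atoms with $d\le4$. In any configuration, the average of $M$ over translations of the tiling is at most $24N/\ell$.

Choose nonnegative Lipschitz functions $p,\bar p$ of $d$ with $p^2+\bar p^2=1$, such that $p=0$ for $d\le2$ and $p=1$ for $d\ge3$. Choose $\theta,\bar\theta$ likewise as functions of $r$, with $\theta=0$ for $r\le1/2$ and $\theta=1$ for $r\ge3/4$. By (G1), each configuration splits into pairs with $r_{ij}<1$ and single atoms. For a set $S$ of ``kept'' atoms, we define $\chi_S$ as a product over these units. A single atom contributes $p_i$ if it is kept and $\bar p_i$ otherwise. A pair contributes
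\begin{equation}
\begin{array}{ll}
p_ip_j&\text{both kept},\\[2pt]
\theta(r_{ij})\,p_i\bar p_j&\text{only $i$ kept},\\[2pt]
\big[\bar p_i^2\bar p_j^2+\bar\theta^2(p_i^2\bar p_j^2+\bar p_i^2p_j^2)\big]^{1/2}&\text{neither kept}.
\end{array}
\end{equation}
The last entry is the norm of a Lipschitz vector. For $r_{ij}\ge3/4$ all entries reduce to products of single-atom factors. Hence $\chi_S$ is locally Lipschitz on $\Omega_N$.

The factors belonging to one unit form a unit vector, which is constant when all its atoms have $d>3$. Therefore
\[
\sum_S\chi_S^2=1,\qquad\sum_S|\nabla\chi_S|^2\le CM .
\]
Wherever $\chi_S\ne0$, the kept atoms lie in boxes and the others have $d\le4$, so $|S^c|\le M$. Moreover no kept atom is within $1/2$ of an atom of $S^c$. Thus $J$ factorizes between $S$ and $S^c$, and $P$ is additive. We insert the identity
\[
\sum_S|\nabla(\chi_S\phi)|^2=|\nabla\phi|^2+\sum_S|\nabla\chi_S|^2|\phi|^2
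\]
in (\ref{form}). For every $A\ge0$ we obtain the form inequality
\begin{equation}
\begin{split}
&H_N+(C+A)M\\
&\qquad\ge\sum_S\chi_S\big(H_S^\square+H_{S^c}+A|S^c|\big)\chi_S .
\end{split}
\label{loc}
\end{equation}
On the right, the core conditions between $S$ and $S^c$ have been dropped. The inequality holds for all $\omega\ge0$ and $\ell\ge10$.

We now take $L$ large and $\ell=L^2$. We let $s=\beta/L$ lie in a fixed compact subset of $(0,\infty)$, on which the constants may depend. Define
\begin{equation}
B_k(\beta)=e^L\Big(\frac{2\pi}{k\beta}\Big)^{3/2}\frac{q_k(\beta)}{\ell^3}\ge0 .
\label{Bk}
\end{equation}
Let $Y_n$ be the coefficient of $z^n$ in $\exp(N\sum_kB_kz^k)$. It obeys a recursion of the type used in Ref.~\cite{vandijk},
\begin{equation}
Y_n=\frac Nn\sum_{k=1}^nkB_kY_{n-k},\qquad Y_0=1 .
\label{rec}
\end{equation}
For one atom, $q_1=[(\ell-2)/\sqrt{2\pi\beta}+O(1)]^3$, so
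\begin{equation}
B_1=e^L\beta^{-3}[1+o(1)].
\label{B1}
\end{equation}
In particular $B_1\ge1$, and (\ref{rec}) shows that $Y_n$ increases with $n$ for $n\le N$.

Let $V_m^+$ and $V_m^-$ be the maximum and minimum of $V$ on tile $m$. Uniformly for $k\le C\ell^3$,
\begin{equation}
\sum_me^{-k\beta V_m^\pm}=\frac{Ne^L}{\ell^3}\Big(\frac{2\pi}{k\beta}\Big)^{3/2}\big[1+O(e^{-L/4})\big].
\label{riem}
\end{equation}
To see this, factor the sum into three one-dimensional sums. Each differs from $\sqrt{2\pi/k\beta}/(\omega\ell)$ by at most 2, the total variation of the Gaussian. Finally use $\omega\le e^{-L/3}$.

Confining the atoms to the boxes gives the lower bound
\[
Z_N\ge\sum_j\frac1{j!}\sum_{k_1+\dots+k_j=N}\ {\sum_{m_1,\dots,m_j}}^{\!\!\!\prime}\ \prod_{i=1}^jq_{k_i}e^{-k_i\beta V^+_{m_i}},
\]
where the prime means that the $m_i$ are distinct. Each $m_i$ must avoid at most $N$ boxes. This removes at most $N$ from the sum (\ref{riem}), which exceeds $Ne^{L/2}$. Hence $Z_N\ge(1-Ce^{-L/4})^NY_N$. Using $V_m^-$ and dropping the prime gives, in the same way, $Z_n^\square\le(1+Ce^{-L/4})^nY_n$.

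For the upper bound we use (\ref{loc}). The map
\[
\psi\mapsto\bigoplus_{n=0}^N\binom Nn^{1/2}\chi_{\{1,\dots,N-n\}}\,\psi
\]
is an isometry into functions that are separately symmetric in the kept and the remaining atoms. The min-max principle gives
\[
\mathrm{Tr}\,e^{-\beta[H_N+(C+A)M]}\le\sum_{n=0}^NZ^\square_{N-n}Z_n\,e^{-\beta An}.
\]
Take $A=v/2+2L/\beta$. By (\ref{stab}), $Z_n(\beta)e^{-\beta An}\le Z_n(1)e^{-2Ln}$. By (\ref{rough}), these terms sum to at most $\exp(CNe^{-L})$. The right side is thus at most $Y_N\exp(CNe^{-L/4})$.

By the Peierls-Bogoliubov inequality, the left side is at least $Z_N\exp[-\beta(C+A)\langle M\rangle]$, where the average is taken in the Gibbs state of $H_N$. We translate the tiling so that $\langle M\rangle\le24N/\ell$. The exponent is then $O(N/L)$, and we have proved
\begin{equation}
|\ln Z_N-\ln Y_N|\le CN/L .
\label{ZY}
\end{equation}

It remains to evaluate $Y_N$. All coefficients are nonnegative, so for any $z>0$, $k\ge2$ and $n+jk=N$,
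\begin{equation}
\frac{(NB_1)^n}{n!}\frac{(NB_k)^j}{j!}\le Y_N\le z^{-N}e^{N\sum_lB_lz^l}.
\label{Ybd}
\end{equation}
Put $g_k=k^{-1}\ln B_k$ and $G=\max_kg_k$, and define
\begin{equation}
\Phi_k(s)=\frac{1+s|E_k|}{k},\qquad
\Phi(s)=\max_{1\le k\le\infty}\Phi_k(s),
\label{Phi}
\end{equation}
where $\Phi_\infty(s)=\epsilon_\infty s$. From (\ref{qk}),
\begin{equation}
g_k\le L\Phi_k(s)+C\ln L
\label{gk}
\end{equation}
for all $k$. For fixed $k$ we have $E_k^\square\to E_k$, and so $g_k/L\to\Phi_k(s)$. In (\ref{Ybd}) take $z=e^{-G}/2$ and $j=\lfloor N/k\rfloor$, or $j=0$ to cover $k=1$. Since $N^n\ge n!$ and $N^j\ge j!$,
\begin{equation}
g_k-CLk/N\le N^{-1}\ln Y_N\le G+1+\ln2 .
\label{YG}
\end{equation}
It follows that $(NL)^{-1}\ln Y_N\to\Phi(s)$.

To obtain a rate, apply (\ref{loc}) to $k$ atoms with $\omega=0$ and $A=v/2$, and average over translations. This gives $E_k+Ck/\ell\ge\sum_iE^\square_{k_i}$ for some family of sizes, possibly empty, with $n=k-\sum_ik_i\ge0$. By (\ref{qk}), (\ref{Bk}) and (\ref{B1}),
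\begin{align*}
L-\beta E_k&\le nL+\sum_i(L-\beta E_{k_i}^\square)+Ck/L\\
&\le k\,(G+C\ln L).
\end{align*}
This holds for every $k$. Together with (\ref{gk}) it shows that
\begin{equation}
|G-L\Phi(s)|\le C\ln L .
\label{Grate}
\end{equation}
The size that attains $G$ is at most $CL^6$. For $N\ge L^7$ the loss on the left of (\ref{YG}) is therefore bounded. We have established the following.

\medskip\noindent\textbf{Result 1.} \emph{For large $L$, Eq.~(\ref{ZY}) holds for every $N$. As $N,L\to\infty$,}
\begin{equation}
\frac{\ln Z_N(Ls)}{NL}\to\Phi(s)
\label{limit}
\end{equation}
\emph{locally uniformly for $s>0$. If $N\ge L^7$, the error is $O(\ln L/L)$.}

\subsection{Fisher zeros with the second virial coefficient}

Before using this result we solve the truncated model of Ref.~\cite{vandijk} for large $N$. That model adds $Z_1\Delta b_2z^2$ to the logarithm of the ideal grand partition function, with $\Delta b_2=1/[2\cosh(\beta\omega/2)]$. Put $y=e^{-\beta\omega}$ and $w=zy^{3/2}$. The grand partition function is then $\mathcal G(w)/(1-w)$, where
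\[
\ln\mathcal G=\sum_{k\ge1}\frac{w^k}k\Big[\frac1{(1-y^k)^3}-1\Big]+\frac{w^2}{y(1-y)^2(1-y^2)} .
\]
Writing $\mathcal G=\sum_n\mathcal G_nw^n$, we have $Z_N^{(2)}=y^{3N/2}\sum_{n\le N}\mathcal G_n$. This is a sum of powers of $y$ with positive coefficients, so (Z1) applies.

Let $\beta\omega=tN^{-1/3}$ and $\Pi(w)=\mathrm{Li}_4(w)+w^2/2$. We have $(1-e^{-x})^{-3}-1\le Cx^{-3}$ for $x>0$. Dominated convergence gives $N^{-1}\ln\mathcal G\to t^{-3}\Pi$ for $0<w\le1$, together with two derivatives. We claim that
\begin{equation}
\frac1N\ln Z_N^{(2)}\to\min_{0<w\le1}\big[t^{-3}\Pi(w)-\ln w\big].
\label{trunc}
\end{equation}
The upper bound follows from $\sum_{n\le N}\mathcal G_n\le w^{-N}\mathcal G(w)$. For the lower bound take $w$ below the minimizer, so that $\nu=t^{-3}w\Pi'(w)<1$. The probabilities $\mathcal G_nw^n/\mathcal G(w)$ have mean $\nu N+o(N)$ and variance $O(N)$. Chebyshev's inequality gives $\sum_{n\le N}\mathcal G_n\ge\mathcal G(w)w^{-\nu N}e^{-o(N)}$. Letting $w$ increase to the minimizer proves (\ref{trunc}).

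The limit equals $\Pi(1)t^{-3}$ when $t^3\ge\Pi'(1)=\zeta(3)+1$, and is strictly smaller otherwise. It is therefore not analytic at $t^3=\zeta(3)+1$. By (Z1), the zeros of the truncated model pinch the real axis at
\begin{equation}
\frac{T_c}{T_c^0}=\Big[\frac{\zeta(3)}{\zeta(3)+1}\Big]^{1/3}\simeq0.817 .
\label{Tc2}
\end{equation}
For $T<T_c$, the same Chebyshev estimate at $w=1$ gives the ground-state fraction $1-(T/T_c)^3$.

\subsection{Effect of the full unitary interaction}

We return to the full Hamiltonian and examine the convex function $\Phi$. We have $\Phi_1=1$ and, for $2\le k\le\infty$,
\begin{equation}
\Phi_k(s)-1=(1-1/k)(\epsilon_ks-1).
\label{Phik}
\end{equation}
Hence $\Phi=1$ up to $s_*=1/\epsilon_*$. At that point its slope jumps by at least $2\epsilon_*/3$.

The difference $\Phi(s)-\epsilon_\infty s$ is nonincreasing and lies in $[0,1]$. It is positive on an interval $(0,s_\infty)$, where $s_\infty\le\infty$, and vanishes beyond. Since $\Phi_k\le1/k+\epsilon_\infty s$, only finitely many $k$ compete for the maximum near any $s<s_\infty$. So $\Phi$ is affine between corners $s_j$, which can accumulate only at $s_\infty$. Let $D_j$ be the jump of its slope at $s_j$. The slope rises from 0 to $\epsilon_\infty$, so $\sum_jD_j=\epsilon_\infty$.

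We apply (Z2) to (\ref{limit}), with $\lambda_n=NL$. The strips over the affine pieces cover the right half-plane up to a set of zero area. Every subsequential limit $u$ thus equals $\Phi(\re s)$ almost everywhere, and the whole sequence converges. Taking the Laplacian gives our main result.

\medskip\noindent\textbf{Result 2.} \emph{Let $\beta_r$ be the Fisher zeros of the full unitary gas, counted with multiplicity. For every continuous function $\Psi$ with compact support in $\re s>0$, as $N,L\to\infty$,}
\begin{equation}
\frac1{NL}\sum_r\Psi\Big(\frac{\beta_r}L\Big)\to
\sum_j\frac{D_j}{2\pi}\int_{-\infty}^\infty\Psi(s_j+i\sigma)\,d\sigma .
\label{lines}
\end{equation}
\emph{The first line is at $s_*=1/\epsilon_*$, and $\sum_jD_j=\epsilon_\infty$.}
\medskip

On the scale $L$, the zeros thus form lines that cross the real axis at right angles. Line $j$ carries $ND_j/2\pi$ zeros per unit length in the $\beta$ plane. If $\epsilon_*=\epsilon_\infty$, then $\Phi=\max(1,\epsilon_\infty s)$ and there is exactly one line.

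\subsection{Specific heat and critical temperature}

We now magnify the first crossing by a factor $L$. In this subsection $N\ge L^7$, so we may in particular take $N\to\infty$ before $L\to\infty$.

Put $g=\max_{k\ge2}g_k$ and $\widetilde\Phi=\max_{2\le k\le\infty}\Phi_k$. From Sec.~\ref{sec:calc}, $g(Ls)/L\to\widetilde\Phi(s)$. By (\ref{Phik}), $\widetilde\Phi-1$ has the sign of $s-s_*$, and $|\widetilde\Phi-1|\ge|\epsilon_*s-1|/2$. For large $L$ we can therefore choose $\beta_*\in[Ls_*/2,2Ls_*]$, independent of $N$, with
\[
g(\beta_*)=g_1(\beta_*)\equiv g_* .
\]
At this point $G=g=L+O(\ln L)$ by (\ref{B1}). Equations (\ref{gk}) and (\ref{Grate}) then give $|\widetilde\Phi(\beta_*/L)-1|\le C\ln L/L$. Hence
\begin{equation}
\beta_*=\frac L{\epsilon_*}+O(\ln L),\qquad
T_*\equiv\frac1{\beta_*}\simeq\frac{\epsilon_*}{3\ln(\epsilon_*/T_c^0)} .
\label{Tstar}
\end{equation}

Set $\beta=\beta_*+\tau/\epsilon_*$ and $U(\tau)=N^{-1}\ln|Z_N(\beta)|-g_*$, and fix a real $\tau$. By (\ref{B1}), $g_1(\beta)-g_*\to0$. The function $g$ is convex, because each $\ln B_k$ is. Its difference quotients near $\beta_*$ therefore have all their limit points between the one-sided slopes of $\widetilde\Phi$ at $s_*$. The pair $(1/k,\epsilon_k)$ is continuous on the compact set $\{2,3,\dots,\infty\}$. So these slopes are the extreme values of $(1-1/k)\epsilon_*$ over optimal $k$. Thus
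\begin{equation}
g(\beta)-g_*=\gamma\tau+o(1),\qquad\tfrac23\le\gamma\le1,
\label{slope}
\end{equation}
where $\gamma$ may depend on $L$ and $\tau$. If there is only one optimal size $k_*$, then $\gamma=1-1/k_*$.

In the lower bound (\ref{Ybd}), let $k$ attain $g(\beta)$. Since $k/N\to0$ and $g-g_1=O(1)$, rounding $j$ to an integer changes $U$ by $o(1)$. Take $j=0$ or $j=\lfloor N/k\rfloor$, and use (\ref{ZY}) and (\ref{YG}). With $\tau_+=\max(\tau,0)$, we obtain
\begin{equation}
\tfrac23\tau_+-o(1)\le U(\tau)\le\tau_++2 .
\label{Ubd}
\end{equation}

These bounds force zeros to lie within a bounded distance of $\beta_*$. Suppose that for every $n$ there were a system with $L\ge n$ and fewer than $N/n$ zeros in $|\tau|<n$. A subsequence of the convex functions $U$ converges on the real axis. Section~\ref{sec:pf} then gives a limit $u$ that is harmonic in the whole plane, with $u\le|\tau|+2$. By Liouville's theorem $u$ is affine. But (\ref{Ubd}) makes it bounded on the negative real axis and unbounded on the positive one, which is impossible.

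When $k_*$ is unique, the limit of $U$ can be calculated. In the upper bound (\ref{Ybd}) put $z=we^{-g_*}$, so that $B_1z\to w$.

Suppose first that $k_*=\infty$, and take $w<e^{-\tau}$. By (\ref{slope}), $B_kz^k\le(we^{\tau+o(1)})^k$ uniformly in $k\ge2$. Each such term tends to zero by (\ref{gk}), since $\Phi_k(s_*)<1$. Dominated convergence gives $\limsup U\le w-\ln w$. In the lower bound, take $n/N\to x$ and let $k$ attain $g(\beta)$. Stirling's formula and $N^j\ge j!$ give
\[
\liminf U\ge x(1-\ln x)+(1-x)\tau .
\]
The two bounds meet as $w$ and $x$ approach $\min(1,e^{-\tau})$. Hence $U\to F_\infty$, where
\begin{equation}
F_\infty(\tau)=\begin{cases}1,&\tau\le0,\\ \tau+e^{-\tau},&\tau\ge0 .\end{cases}
\label{Finf}
\end{equation}
This function is not analytic at $\tau=0$, so (Z1) applies.

Suppose next that $k_*=k$ is finite. All other sizes $l\ge2$ then have $g_l\le g_*-cL$ with a common $c>0$, by (\ref{gk}). They drop out of the upper bound, which becomes
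\begin{equation}
F_k(\tau)=\min_{w>0}\big[w+w^ke^{(k-1)\tau}-\ln w\big].
\label{Fk}
\end{equation}
The minimizer obeys $w+kw^ke^{(k-1)\tau}=1$. Choosing $n/N\to w$ and $j/N\to w^ke^{(k-1)\tau}$ in the lower bound gives the same value. We collect these conclusions.

\medskip\noindent\textbf{Result 3.} \emph{Let $N\ge L^7$, and let $\beta_*$ be as in (\ref{Tstar}).}

(a) \emph{There are constants $\rho,c>0$ such that, for all large $L$, the disc $|\beta-\beta_*|<\rho$ contains at least $cN$ Fisher zeros.}

(b) \emph{If the optimal size $k_*$ is unique, then $U(\tau)\to F_{k_*}(\tau)$ for real $\tau$ as $L\to\infty$.}

(c) \emph{If the unique optimal size is $k_*=\infty$, then (a) holds for every $\rho>0$, with $c$ and the threshold for $L$ depending on $\rho$.}
\medskip

Part (a) is uniform in $N$. For each fixed large $L$, it places an extensive number of zeros within a relative distance $O(1/L)$ of the real axis in the ordinary thermodynamic limit.

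The energy is $\langle E\rangle=-N\epsilon_*U'$ and the heat capacity is $\mathcal C=N(\beta\epsilon_*)^2U''$. Convexity allows us to differentiate the limit. In case (c),
\begin{equation}
\frac{\langle E\rangle}N\to-\epsilon_*(1-e^{-\tau})_+,\quad
\frac{\mathcal C}{NL^2}\to\begin{cases}0,&\tau<0,\\e^{-\tau},&\tau>0,\end{cases}
\label{heat}
\end{equation}
where the second limit holds after integration over any bounded interval of $\tau$. The limiting specific heat jumps at the point where the zeros pinch. This is the behaviour of a saturated vapour that holds a fraction $e^{-\tau}$ of the atoms and coexists with a self-bound phase. For finite $k_*$, Eq.~(\ref{Fk}) is the law of mass action, and the limiting specific heat is smooth.

We have not proved which size is optimal. For soft three-body cores, the energies of Ref.~\cite{yan} give $\epsilon_k$ increasing up to the largest size studied, $k=15$. References~\cite{pk,carlson} find a self-bound liquid. This numerical evidence favours case (c).

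\subsection{Fate of the condensate}

Finally we consider temperatures with $\beta/L\to\infty$. They include every temperature up to any fixed multiple of $T_c^0$.

The mean energy decreases with $\beta$. By (\ref{limit}) and convexity, its value per atom at $\beta=Ls$ tends to $-\Phi'(s)$ wherever $\Phi$ is differentiable. Also $\Phi'(s)\to\epsilon_\infty$ as $s\to\infty$, while $H_N\ge-N\epsilon_\infty$. Therefore
\begin{equation}
\langle E\rangle/N\to-\epsilon_\infty .
\label{Elow}
\end{equation}

Now let $\ell\ge10$ be arbitrary, and let $I$ count the atoms that have no neighbour within $2\ell$. We use (\ref{loc}) with $A=v/2$, so that $H_{S^c}+A|S^c|\ge0$. A box with one atom has nonnegative energy. A box with $k\ge2$ atoms has energy at least $-k\epsilon_\infty$, and none of its atoms is counted by $I$. Averaging over translations gives
\[
H_N\ge-\epsilon_\infty(N-I)-CN/\ell .
\]
With (\ref{Elow}), this shows that $\langle I\rangle/N\le C/\ell+o(1)$, uniformly in $\ell$.

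Let $\xi$ be a normalized bounded orbital. Its occupation $N_\xi$ in a normalized state $\psi$ is given by
\[
\frac{N_\xi}N=\int dx_2\cdots dx_N\Big|\int\xi^*(x_1)\,\psi\,dx_1\Big|^2 .
\]
Split the inner integral according to whether $x_1$ lies within $2\ell$ of another atom. The region where it does has volume at most $CN\ell^3$. Applying the Cauchy-Schwarz inequality to each part gives
\[
N_\xi/N\le CN\ell^3\|\xi\|_\infty^2+2\langle I\rangle/N .
\]
We average over the Gibbs state. For $N\|\xi\|_\infty^2\le1$ we choose $\ell=10\,(N\|\xi\|_\infty^2)^{-1/4}$; otherwise the bound below is trivial.

\medskip\noindent\textbf{Result 4.} \emph{Let $N,L\to\infty$ with $\beta/L\to\infty$. Then (\ref{Elow}) holds and, uniformly in the orbital $\xi$,}
\begin{equation}
\frac{N_\xi}N\le C\big(NR_0^3\|\xi\|_\infty^2\big)^{1/4}+o(1).
\label{nobec}
\end{equation}

An orbital can thus be macroscopically occupied only if its peak density is at least of order $R_0^{-3}$. The oscillator ground state, which holds the condensate of the truncated model, is excluded whenever $NR_0^3\ll\omega^{-3/2}$. An orbital spread over the size of the ideal thermal cloud at $T_c^0$ has $N\|\xi\|^2_\infty=O(e^{-L/2})$, and is excluded at any relative rate of $N$ and $L$.

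\section{Concluding Remarks}

We have found the limiting distribution of the Fisher zeros of a trapped unitary Bose gas, with the interaction included to all orders. When only the second virial coefficient is kept, the zeros pinch at the lowered temperature (\ref{Tc2}), as Ref.~\cite{vandijk} surmised. For the full Hamiltonian with a small core, the zeros form the vertical lines (\ref{lines}), the first of them far above $T_c^0$. The atoms bind before the gas becomes degenerate, and no dilute atomic condensate forms.

The results concern the limit $L\to\infty$, and $L$ is only the logarithm of the ratio of scales. We have not proved a sharp transition at fixed $L$. There is also no conflict with the ordinary BEC seen in Ref.~\cite{pk} for larger cores. Equation (\ref{lines}) describes $|\beta|$ of order $L$, and (\ref{nobec}) leaves room for condensation inside a dense drop or among bound clusters. Parts (b) and (c) of Result 3 depend on the optimal cluster size, whereas the other results need no assumption on the $E_k$. Finally, our statements refer to thermal equilibrium. A gas quenched to resonance, as in Ref.~\cite{makotyn}, may remain far from that state during its lifetime.

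\begin{thebibliography}{99}
\bibitem{yang} C. N. Yang and T. D. Lee, Phys. Rev. \textbf{87}, 404 (1952).
\bibitem{fisher} M. E. Fisher, in \textit{Lectures in Theoretical Physics}, Vol. 7C, edited by W. E. Brittin (University of Colorado Press, Boulder, 1965).
\bibitem{mulken} O. M\"ulken, P. Borrmann, J. Harting, and H. Stamerjohanns, Phys. Rev. A \textbf{64}, 013611 (2001).
\bibitem{brange} F. Brange, T. Pyh\"aranta, E. Heinonen, K. Brandner, and C. Flindt, Phys. Rev. A \textbf{107}, 033324 (2023).
\bibitem{vandijk} W. van Dijk, C. Lobo, A. MacDonald, and R. K. Bhaduri, Can. J. Phys. \textbf{93}, 830 (2015); arXiv:1412.5112.
\bibitem{efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970); Sov. J. Nucl. Phys. \textbf{12}, 589 (1971).
\bibitem{castin} Y. Castin and F. Werner, Can. J. Phys. \textbf{91}, 382 (2013).
\bibitem{pk} S. Piatecki and W. Krauth, Nat. Commun. \textbf{5}, 3503 (2014); arXiv:1307.4671.
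\bibitem{yan} Y. Yan and D. Blume, Phys. Rev. A \textbf{92}, 033626 (2015); arXiv:1508.00081.
\bibitem{carlson} J. Carlson, S. Gandolfi, U. van Kolck, and S. A. Vitiello, Phys. Rev. Lett. \textbf{119}, 223002 (2017).
\bibitem{ferretti} D. Ferretti and A. Teta, arXiv:2403.12594.
\bibitem{triay} A. Triay and F. L. A. Visconti, arXiv:2610.37565.
\bibitem{fefferman} C. Fefferman, Rev. Mat. Iberoam. \textbf{1}, 1 (1985).
\bibitem{cly} J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. \textbf{125}, 153 (1989).
\bibitem{graf} G. M. Graf and D. Schenker, Commun. Math. Phys. \textbf{174}, 215 (1995).
\bibitem{ckms} A. Collevecchio, W. K\"onig, P. M\"orters, and N. Sidorova, Commun. Math. Phys. \textbf{299}, 603 (2010).
\bibitem{jkm} S. Jansen, W. K\"onig, and B. Metzger, Ann. Appl. Probab. \textbf{25}, 930 (2015); arXiv:1107.3670.
\bibitem{biskup} M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks, and R. Koteck\'y, Phys. Rev. Lett. \textbf{84}, 4794 (2000).
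\bibitem{sokal} A. D. Sokal, Combin. Probab. Comput. \textbf{13}, 221 (2004).
\bibitem{ahs} S. Albeverio, R. H{\o}egh-Krohn, and L. Streit, J. Math. Phys. \textbf{18}, 907 (1977).
\bibitem{hormander} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, Berlin, 1990).
\bibitem{gt} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983).
\bibitem{makotyn} P. Makotyn, C. E. Klauss, D. L. Goldberger, E. A. Cornell, and D. S. Jin, Nat. Phys. \textbf{10}, 116 (2014).
\end{thebibliography}

\end{document}
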